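\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}
\title{\textbf{WHICH OPEN DISSIPATIVE SYSTEMS CAN BE QUANTIZED DIRECTLY}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
A necessary and sufficient condition is found for a Langevin equation, with arbitrary nonlinear drift and noise and any number of degrees of freedom, to have a Markovian quantization. There must be a map of phase space into a Hilbert space whose induced symplectic form is the friction and whose induced metric does not exceed the noise. The passage between such maps and Lindblad generators is explicit in both directions and exact for every $\hbar$. For constant coefficients the condition is the known inequality between friction and diffusion. In general it is stronger, and it implies an isoperimetric inequality. For a friction coefficient $|x|^q$ with noise proportional to it, the known lower bound on position diffusion is raised by the factor $(q+3)^2/(q+1)^2$, and the new bound is attained.
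\end{abstract}
\clearpage

We shall determine which dissipative systems driven by a random force have a Markovian quantum dynamics, and construct that dynamics from the classical equation whenever it exists. The early direct schemes of Kostin and Yasue \cite{kostin} lead to a nonlinear Schr\"odinger equation. Magpantay \cite{mag} instead quantized the Parisi--Sourlas action of a particle with constant friction and additive noise. His path integral is exact for the harmonic oscillator and perturbative otherwise, but it does not supply an evolution of the density matrix. A linear, completely positive, Markovian evolution calls for a generator of Lindblad form \cite{gksl}, and finding one is an inverse problem. For linear friction and constant noise this problem was solved long ago \cite{linear}. Recently Chia, Mok, Kwek and Noh \cite{chia} solved it for every polynomial drift in the plane, and Li \cite{li} gave a simpler construction valid to leading order. Particular nonlinear systems are treated in \cite{lampo,schubring}.

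These nonlinear constructions prescribe the drift and accept whatever quantum noise comes with it. The difficulty in prescribing both is that friction and noise arise from the same operators. For Lindblad operators with smooth classical symbols, the resulting Fokker--Planck coefficients are known \cite{strunz,hrr,gz}, and at each point they obey the inequality of the linear theory. To our knowledge it has not been determined which coefficients can occur. We settle this without assuming that the operators have classical symbols. The pointwise inequality turns out not to be sufficient, even if it is strengthened by an arbitrary constant factor.

The equation quantized in \cite{mag} is
\begin{equation}\label{particle}
m\ddot x+\eta\dot x+U'(x)=f(t),
\end{equation}
with $f$ a white noise. It is a special case of the It\^o equation on $\R^{2n}\ni z=(x,p)$,
\begin{equation}\label{langevin}
dz=b(z)\,dt+d\chi,\qquad \langle d\chi_j\,d\chi_k\rangle=\hbar D_{jk}(z)\,dt .
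\end{equation}
We assume only that $b$ and the symmetric matrix $D$ are continuous. The factor $\hbar$ is displayed because the quantum restrictions appear at that order. Noise of classical strength will be covered as well.

On the quantum side $[\hat z_j,\hat z_k]=i\hbar J_{jk}$, where $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in $n\times n$ blocks. Observables evolve with the generator
\begin{equation}\label{lindblad}
\Lc A=\frac i\hbar[H,A]+\frac1\hbar\Big(L^\dagger AL-\tfrac12L^\dagger LA-\tfrac12AL^\dagger L\Big).
\end{equation}
Here $H$ is symmetric and $L$ is a finite or infinite column of operators, summed over in each product. We require only that $H$, $L$ and $\hat z_jL$ be continuous from the Schwartz space to square-integrable (columns of) wave functions. Operator identities are understood as identities of quadratic forms on the Schwartz space. The drift and noise operators are those of Lax \cite{lax},
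\begin{equation}\label{lax}
\hat b_j=\Lc\hat z_j,\qquad
\hbar\hat D_{jk}=\re\big[\Lc(\hat z_j\hat z_k)-(\Lc\hat z_j)\hat z_k-\hat z_j\Lc\hat z_k\big],
\end{equation}
where $\re X=(X+X^\dagger)/2$ and $\im X=(X-X^\dagger)/2i$. The same formulas, applied to the generator of (\ref{langevin}), return $b$ and $\hbar D$.

Let $W(z)$ be the Weyl translations, $W(z)^\dagger\hat zW(z)=\hat z+z$, and let $|z\rangle=W(z)|0\rangle$ be the coherent states. We call $(b,D)$ \emph{quantizable} if there are generators, one for each small $\hbar$, such that
\begin{equation}\label{def}
\langle z|\hat b|z\rangle\to b(z),\qquad \langle z|\hat D|z\rangle\to D(z)
\end{equation}
locally uniformly as $\hbar\to0$. The generators may depend on $\hbar$ in any way.

To state the answer, put
\begin{equation}\label{tensors}
\alpha=Jb,\qquad \sigma_{jk}=\partial_j\alpha_k-\partial_k\alpha_j,\qquad G=J^TDJ,
\end{equation}
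with derivatives taken as distributions. The form $\sigma$ vanishes exactly when the drift is Hamiltonian. For $n=1$ its one component is the friction coefficient $\gamma=-\mathop{\rm div}b$, and $G=D_{pp}\,dx^2-2D_{xp}\,dx\,dp+D_{xx}\,dp^2$.

Let $K$ be a separable complex Hilbert space, with inner product antilinear in the first slot. A locally Lipschitz map $\ell:\R^{2n}\to K$ is differentiable almost everywhere and defines
\begin{equation}\label{theta}
\theta_j=\im\ip{\ell}{\partial_j\ell},\qquad g_{jk}=\re\ip{\partial_j\ell}{\partial_k\ell}.
\end{equation}
Mollification shows that $\partial_j\theta_k-\partial_k\theta_j=2\im\ip{\partial_j\ell}{\partial_k\ell}$. If $\ell$ and a real function $h$ are $C^1$, we say that they \emph{generate} the pair
\begin{equation}\label{generate}
b=J(\nabla h-\theta),\qquad D=JgJ^T,
\end{equation}
for which $\alpha=\theta-\nabla h$ and $G=g$. These are the known Fokker--Planck coefficients of a Hamiltonian $h$ and Lindblad functions $\ell$ \cite{strunz,hrr}. Our main result is the following.

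\medskip\noindent
\textbf{(I)} \emph{The following four conditions on $(b,D)$ are equivalent.}

(a) \emph{The pair is quantizable.}

(b) \emph{There is a locally Lipschitz map $\ell$ of $\R^{2n}$ into some $K$ such that, almost everywhere,}
\begin{equation}\label{criterion}
2\im\ip{\partial_j\ell}{\partial_k\ell}=\sigma_{jk},\qquad g\le G .
\end{equation}

(c) \emph{The pair is a locally uniform limit of pairs generated by smooth $h,\ell$ of compact support.}

(d) \emph{The inequality $\int\tr(SG)\,dz\ge\int v\cdot\alpha\,dz$ holds for every real divergence-free field $v$ and real symmetric matrix field $S\ge0$, both smooth and of compact support, which satisfy}
\begin{equation}\label{dual}
\int\nabla\bar u\cdot S\nabla u\,dz\ \ge\ \int v\cdot\im(\bar u\nabla u)\,dz\quad\mbox{for all smooth complex }u.
\end{equation}
\emph{When these conditions hold, the generators in} (a) \emph{can be chosen bounded, so that they generate completely positive semigroups that conserve probability.}
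\medskip

Maps that induce a prescribed metric and symplectic form together have been studied in geometry \cite{dambra}. The proof of (I) rests on two identities that hold at finite $\hbar$. The first takes us from the quantum theory to the classical one.

\medskip\noindent
\textbf{(II)} \emph{For every generator} (\ref{lindblad}) \emph{and every $\hbar$, the functions $\langle z|\hat b|z\rangle$ and $\langle z|\hat D|z\rangle$ are exactly the pair generated by}
\begin{equation}\label{down}
h(z)=\langle z|H|z\rangle,\qquad \ell(z)=W(z)^\dagger LW(z)|0\rangle .
\end{equation}

Here $K$ is the space of square-summable columns of wave functions. To see this, let $\partial_kX$ be the derivative of $W(y)^\dagger XW(y)$ with respect to $y_k$ at $y=0$, so that $[\hat z_j,X]=i\hbar J_{jk}\partial_kX$. The dissipative part of $\Lc A$ is $(L^\dagger[A,L]+[L^\dagger,A]L)/2\hbar$. The square bracket in (\ref{lax}) equals $[\hat z_j,L]^\dagger[\hat z_k,L]/\hbar$. Hence
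\begin{equation}\label{operators}
\hat b=J\big(\nabla H-\im L^\dagger\nabla L\big),\qquad
\hat D=J\,\re\big[(\nabla L)^\dagger\nabla L\big]J^T,
\end{equation}
where $(\nabla L)^\dagger\nabla L$ is the matrix with entries $(\partial_jL)^\dagger\partial_kL$. Our continuity assumptions make $h$ and $\ell$ continuously differentiable, with $\partial_kh=\langle z|\partial_kH|z\rangle$ and $\partial_k\ell=W(z)^\dagger(\partial_kL)W(z)|0\rangle$. Since $W(z)$ is unitary,
\[
\ip{\ell}{\partial_k\ell}=\langle z|L^\dagger\partial_kL|z\rangle,\qquad
\ip{\partial_j\ell}{\partial_k\ell}=\langle z|(\partial_jL)^\dagger\partial_kL|z\rangle .
\]
The expectation of (\ref{operators}) is therefore (\ref{generate}). No ordering corrections arise, because $\ell(z)$ retains the whole vector $L|z\rangle$ and not only its component along $|z\rangle$.

The second identity is the quantization rule. With $d\lambda=dz/(2\pi\hbar)^n$, let $T(f)=\int f(z)|z\rangle\langle z|\,d\lambda$ be the anti-Wick operator of $f$. We use the standard facts \cite{folland} that $\|T(f)\|\le\sup|f|$, that $\langle z|T(f)|z\rangle=e^{\hbar\Delta/2}f(z)$, and that the Weyl symbol of $T(f)$ is $e^{\hbar\Delta/4}f$. Let $|\mu\rangle$, $\mu\in\mathbb N^n$, be the number states and $\ell_r$ the components of $\ell$ in an orthonormal basis.

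\medskip\noindent
\textbf{(III)} \emph{Let $h,\ell$ be $C^1$, polynomially bounded together with their gradients, and let them generate $(b,D)$. Take $H=T(h)$, and let $L=L[\ell]$ be the column}
\begin{equation}\label{up}
L_{r\mu}=\int\ell_r(z)\,W(z)|\mu\rangle\langle z|\,d\lambda .
\end{equation}
\emph{Then $\hat b=T(b)$ and $\hat D=T(D)$ exactly. If $h$ and $\ell$ are bounded, so is the generator.}
\medskip

Indeed, define $V_\mu\psi(z)=\langle\mu|W(z)^\dagger|\psi\rangle$, so that $L_{r\mu}=V_\mu^\dagger\ell_rV_0$ and $T(f)=V_0^\dagger fV_0$. Moyal's identity and the completeness of the matrix elements of $W$ \cite{folland} say that the $V_\mu$ are isometries into $L^2(d\lambda)$ with $\sum_\mu V_\mu V_\mu^\dagger=1$. This gives the first of the relations
\begin{equation}\label{rules}
L[\ell]^\dagger L[\ell']=T(\ip{\ell}{\ell'}),\qquad
W(y)^\dagger L[\ell]W(y)=L[\ell(\cdot+y)] .
\end{equation}
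The second follows by shifting $z$ in (\ref{up}), where the phases of the two Weyl operators cancel. For $\psi$ in the Schwartz space $V_0\psi$ decreases rapidly, so we may differentiate in $y$. This verifies the continuity assumptions and gives $\partial_kL[\ell]=L[\partial_k\ell]$. In the same way $\partial_kH=T(\partial_kh)$. Substitution in (\ref{operators}) proves the two identities, and (\ref{rules}) gives $\|L\|\le\sup\|\ell\|$.

We can now prove (I). The pairs that satisfy (b) form a convex cone, since maps can be rescaled and combined in direct sums. The essential point is that this cone is closed under locally uniform convergence.

Let $(b_N,D_N)\to(b,D)$, with maps $\ell_N$. Subtracting a constant does not affect (\ref{criterion}), so take $\ell_N(0)=0$. Because $G_N$ is continuous, mollification shows that $g_N\le G_N$ is equivalent to
\begin{equation}\label{segment}
\|\ell_N(z+y)-\ell_N(z)\|\le\int_0^1\sqrt{y\cdot G_N(z+ty)\,y}\;dt\quad\mbox{for all }z,y.
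\end{equation}
The kernels $\ip{\ell_N(z)}{\ell_N(w)}$ are thus locally Lipschitz, uniformly in $N$, and a subsequence converges locally uniformly. The limit is a continuous positive definite kernel, so it equals $\ip{\ell(z)}{\ell(w)}$ for a map $\ell$ into a separable Hilbert space. Inequality (\ref{segment}) passes to the limit, which gives $g\le G$. For a coordinate vector $e_j$ and almost every $z$ in a bounded set,
\[
\epsilon^{-1}\im\ip{\ell_N(z)}{\ell_N(z+\epsilon e_j)}=\int_0^1\theta_{N,j}(z+t\epsilon e_j)\,dt+O(\epsilon),
\]
uniformly in $N$, and the same holds for $\ell$. Integrate against a test function, let $N\to\infty$, and then let $\epsilon\to0$. We find $\theta_N\to\theta$ as distributions. The curl of $\theta_N$ equals that of $\alpha_N$, so the curl of $\theta$ is $\sigma$. The cone is therefore closed. Together with (II), this proves that (a) implies (b).

Next assume (b). The locally bounded field $\theta-\alpha$ has zero curl, so it equals $\nabla h$ with $h$ locally Lipschitz. Let $\phi$ be a smooth probability density of compact support, and let $\ell_\epsilon$ be a mollification of $\ell$. The smooth map
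\[
z\longmapsto\sqrt{\phi(\cdot)}\;\ell_\epsilon(z-\cdot)\in L^2(\R^{2n};K)
\]
has the quantities (\ref{theta}) equal to $\phi*\theta_\epsilon$ and $\phi*g_\epsilon$. As $\epsilon\to0$, the fields $\theta_\epsilon,g_\epsilon$ converge in $L^1_{\rm loc}$, so their convolutions converge locally uniformly. With the Hamiltonian $\phi*h$, we thus approximate $(\phi*\alpha,\phi*g)$ by smoothly generated pairs.

It remains to supply the continuous matrix $R=\phi*(G-g)\ge0$, for which we use Nash's spirals \cite{nash}. On any ball, a fine partition of unity approximates $R$ uniformly by a finite sum $\sum_ra_r(z)^2\xi_r\xi_r^T$, with smooth real $a_r$ and constant vectors $\xi_r$. The map with real components
\begin{equation}\label{spiral}
\omega^{-1}a_r\cos(\omega\,\xi_r\cdot z),\qquad \omega^{-1}a_r\sin(\omega\,\xi_r\cdot z)
\end{equation}
has $\theta=0$, and its metric is that sum plus $O(\omega^{-2})$. A direct sum now approximates $(\phi*\alpha,\phi*G)$. Concentrating $\phi$ at the origin and cutting off $h,\ell$ outside large balls proves (c).

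If (c) holds, apply (III) to the $N$th approximating pair. The generator is bounded, and its coherent-state coefficients $e^{\hbar\Delta/2}(b_N,D_N)$ tend uniformly to $(b_N,D_N)$. Letting $N\to\infty$ sufficiently slowly as $\hbar\to0$ proves (a).

Condition (c) also implies (d), as one sees by summing (\ref{dual}) over the components of $\ell$ and using $\int v\cdot\nabla h\,dz=0$. Conversely, suppose that (b) fails. By the Hahn--Banach theorem there are compactly supported measures $S,v$ for which the functional $\int\tr(SG)-\int v\cdot\alpha$ is nonnegative on the closed cone and negative at the given pair. The cone is translation invariant, so we may mollify $S$ and $v$. Testing on $(\alpha,G)=(\pm\nabla h,0)$, on $(0,R)$ with $R\ge0$, and on pairs generated by scalar maps $u$ gives $\mathop{\rm div}v=0$, $S\ge0$ and (\ref{dual}). So (d) fails, and the proof of (I) is complete.

Definition (\ref{def}) concerns instantaneous rates, so it is worth checking that the rule (\ref{up}) also reproduces the motion over finite times. Let $\ell=(\ell_0,\hbar^{-1/2}u)$, where $h,\ell_0,u$ are fixed, smooth and of compact support, and $u$ has real components. The part $u$, which may be zero, is a random force of classical strength. Let $\mathcal A$ be the generator of (\ref{langevin}) with the coefficients $e^{\hbar\Delta/4}(b,D)$, which are the Weyl symbols of $\hat b$ and $\hat D$. Write $f^W$ for the Weyl operator of a Schwartz function $f$. We claim that, for $\hbar\le1$ and with $C$ independent of $\hbar$,
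\begin{equation}\label{egorov}
\big\|e^{t\Lc}f^W-(e^{t\mathcal A}f)^W\big\|\le C\hbar^2e^{Ct}\|f\|_{H^{n+5}} .
\end{equation}
Estimates of this type, valid for much longer times, are proved for Weyl-quantized Lindblad operators in \cite{hrr,gz}.

To derive (\ref{egorov}), note that $e^{i\xi\cdot\hat z}=W(y)$ with $y=-\hbar J\xi$. Put $E=W(y/2)$, $\ell_\pm=\ell(z\pm y/2)$ and $h_\pm=h(z\pm y/2)$. The rules (\ref{rules}) give the exact formula
\begin{equation}\label{weyl}
\Lc e^{i\xi\cdot\hat z}=E\,T(\psi_\xi)E,\qquad
\hbar\psi_\xi=i(h_+-h_-)+i\im\ip{\ell_+}{\ell_-}-\tfrac12\|\ell_+-\ell_-\|^2 .
\end{equation}
The imaginary part is odd in $y$ and does not involve $u$, while the real part is even. Taylor's formula therefore gives, uniformly in $z$,
\[
\psi_\xi=i\xi\cdot b-\tfrac\hbar2\,\xi\cdot D\xi+O\big(\hbar^2(|\xi|^3+|\xi|^4)\big).
\]
The operator $Ea^WE$ has Weyl symbol $a(z)e^{i\xi\cdot z}$. Fourier synthesis then yields $\|\Lc f^W-(\mathcal Af)^W\|\le C\hbar^2\|f\|_{H^{n+5}}$. The operator $\mathcal A$ has a nonnegative diffusion matrix, and its coefficients and all their derivatives are bounded uniformly in $\hbar$. For such operators $\|e^{t\mathcal A}f\|_{H^s}\le C_se^{C_st}\|f\|_{H^s}$ for every integer $s\ge0$ \cite{ggk}. Since $e^{t\Lc}$ is a contraction, Duhamel's formula proves (\ref{egorov}).

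The simplest application is equation (\ref{particle}), for which $\gamma=\eta/m$. The functions
\begin{equation}\label{constant}
\ell=\sqrt{D_{pp}}\;x+\frac{i\gamma}{2\sqrt{D_{pp}}}\;p,\qquad h=\frac{p^2}{2m}+U(x)+\frac\gamma2\,xp
\end{equation}
generate its drift and its random force for any smooth potential, together with a position diffusion $D_{xx}=\gamma^2/4D_{pp}$. This is the familiar model of \cite{linear}. In general (\ref{criterion}) implies $G+\frac i2\sigma\ge0$, because $g+\frac i2\sigma$ is a Gram matrix. For $n=1$ this is the known pointwise inequality
\begin{equation}\label{pointwise}
D_{xx}D_{pp}-D_{xp}^2\ge\gamma^2/4 .
\end{equation}
When $\sigma$ and $G$ are constant, the Gram decomposition of $G+\frac i2\sigma$ provides a linear $\ell$, so nothing further is needed.

For an arbitrary $C^1$ drift in any dimension, take
\begin{equation}\label{anydrift}
\ell_j=z_j-\tfrac i2\alpha_j,\quad j=1,\dots,2n,\qquad h=-\tfrac12z\cdot\alpha .
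\end{equation}
Lindblad operators of this shape, a coordinate plus $i$ times a force, appear in \cite{linear,schubring}. One finds $\theta=\alpha+\nabla h$, so (\ref{anydrift}) generates $b$ together with some noise $D_0$. By (I), every $D\ge D_0$ is quantizable. Noise of any prescribed classical strength can be added by the maps (\ref{spiral}) multiplied by $\hbar^{-1/2}$, which do not change the drift.

If $b$ is a polynomial, the column (\ref{up}) is finite. With $\zeta=(x+ip)/\sqrt{2\hbar}$ one has $W(z)|\mu\rangle\langle z|=\partial_\zeta^\mu(|z\rangle\langle z|)/\sqrt{\mu!}$, and integration by parts gives
\begin{equation}\label{poly}
L_{r\mu}=(-1)^{|\mu|}\,T(\partial_\zeta^\mu\ell_r)/\sqrt{\mu!}\,.
\end{equation}
Applying (\ref{anydrift}) to the polynomial $e^{-\hbar\Delta/2}b$ makes $\Lc\hat z$ exactly the normally ordered form of $b$. This extends the exact Ehrenfest relation of \cite{chia} from the plane to any number of degrees of freedom, in closed form.

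Every $C^1$ drift can thus be quantized at the price of some noise of order $\hbar$. We turn to the question of how low this price can be. By (II), the next inequality holds also at finite $\hbar$, for the coherent-state coefficients of any generator.

\medskip\noindent
\textbf{(IV)} \emph{If $(b,D)$ is quantizable, then every closed piecewise smooth curve in phase space satisfies}
\begin{equation}\label{iso}
\Big|\oint\alpha\cdot dz\Big|\le\frac1{2\pi}\Big(\oint\sqrt{dz\cdot G\,dz}\,\Big)^2 .
\end{equation}

For a particle, the left side is the magnitude of the work done by friction around the curve. For $n=1$ and a simple curve it equals $|\int\gamma\,dx\,dp|$ over the enclosed region. By (c), it suffices to treat a smoothly generated pair, and we follow Hurwitz's proof of the isoperimetric inequality. Parametrize the image of the curve under $\ell$ at constant speed over $[0,2\pi]$, and write it as $\sum_kc_ke^{ikt}$. If its length is $\Lambda$, then
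\[
\Big|\oint\alpha\cdot dz\Big|=\Big|\oint\theta\cdot dz\Big|=2\pi\Big|\sum_kk\|c_k\|^2\Big|\le2\pi\sum_kk^2\|c_k\|^2=\frac{\Lambda^2}{2\pi},
\]
which is (\ref{iso}). The constant cannot be improved, since $\ell=x+ip$ gives equality on circles.

Small ellipses in (\ref{iso}) recover (\ref{pointwise}), but large curves say more. Take the van der Pol oscillator, with $\gamma=x^2-1$, and the rectangle $[-1,1]\times[0,P]$. The left side of (\ref{iso}) is $4P/3$. If $D_{xx}$ vanishes on the lines $x=\pm1$ and $D_{pp}$ is bounded between them, the right side stays bounded as $P\to\infty$. Hence the noise $D=C|\gamma|\mathbf 1$ is not quantizable for any $C$, although it satisfies (\ref{pointwise}) with as large a margin as we please. The same argument shows that a slab of viscous medium cannot be quantized with bounded noise confined to the slab.

Next let $n=1$, $\gamma\ge0$, and let the noise be proportional to the friction, as the Einstein relation suggests:
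\begin{equation}\label{einstein}
D_{pp}=\tfrac12c\,\kappa\gamma,\qquad D_{xx}=\tfrac12c\,\gamma/\kappa,\qquad D_{xp}=0 .
\end{equation}
Here $c$ and $\kappa$ are positive constants, and (\ref{pointwise}) requires only $c\ge1$. If the temperature is defined by $\hbar D_{pp}=2m\gamma k_BT$, with $T/\hbar$ held fixed in the limit (\ref{def}), the position diffusion is $\hbar D_{xx}=c^2\hbar^2\gamma/8mk_BT$. Condition (\ref{criterion}) is invariant under canonical rescalings of $x$ and $p$, so we set $\kappa=1$. Any map satisfying (\ref{criterion}) then obeys
\begin{equation}\label{squares}
\|\partial_x\ell\pm i\partial_p\ell\|^2=\tr g\mp\gamma,\qquad \tr g\le c\gamma .
\end{equation}

\noindent
\textbf{(V)} \emph{The value $c=1$ is quantizable if and only if $\gamma=\sum_r|f_r(x+ip)|^2$ for entire functions $f_r$. If $\gamma$ is bounded and not constant, the quantizable values of $c$ are bounded away from $1$.}
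\medskip

For $c=1$, equation (\ref{squares}) gives $\partial_x\ell+i\partial_p\ell=0$ almost everywhere. By Weyl's lemma $\ell$ is entire, and $\gamma=2\|\ell'\|^2$. Conversely, primitives of the $f_r/\sqrt2$ satisfy (\ref{criterion}). This is the same rigidity that Calabi found for K\"ahler metrics \cite{calabi}. If $\gamma$ is bounded, Liouville's theorem makes every $f_r$ constant. The last assertion then follows because the cone is closed.

For power-law friction the least value of $c$ can be found exactly.

\medskip\noindent
\textbf{(VI)} \emph{Let $\gamma=|x|^q$ with $q>0$, and let the Hamiltonian part of the drift be arbitrary. The noise} (\ref{einstein}) \emph{is quantizable if and only if}
\begin{equation}\label{sharp}
c\ \ge\ \frac{q+3}{q+1}.
\end{equation}

Put $\beta=q+2$. For sufficiency take $K=L^2((0,\infty),ds/s)$ and, for $x>0$,
\begin{equation}\label{optimal}
\ell(x,p)(s)=A\,x^\beta s^{\beta/2}e^{-s(x-ip)},
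\end{equation}
with the constant $A$ chosen so that $\|\ell\|^2=2x^\beta/[\beta(\beta-1)]$. Writing $\tau=sx$, we have $\partial_x\ell=(\beta-\tau)\ell/x$ and $\partial_p\ell=i\tau\ell/x$. Under the normalized weight $|\ell|^2ds/s$, the variable $\tau$ has a gamma distribution with $\langle\tau\rangle=\beta/2$ and $\langle\tau^2\rangle=\beta(\beta+1)/4$. Therefore
\[
2\im\ip{\partial_x\ell}{\partial_p\ell}=x^q,\qquad g_{xx}=g_{pp}=\frac{\beta+1}{2(\beta-1)}\,x^q,\qquad g_{xp}=0 .
\]
Extend the map by $\ell(x,p)=\ell(-x,-p)$ for $x<0$ and by zero on $x=0$. It is $C^1$ and satisfies (\ref{criterion}) whenever (\ref{sharp}) holds.

For necessity let $\ell$ satisfy (\ref{criterion}). Since $G$ vanishes on $x=0$, inequality (\ref{segment}) makes $\ell$ constant on that line, and we take the constant to be zero. For $x>0$ we then have $\|\ell\|\le Cx^{\beta/2}$ and $|\theta|\le Cx^{\beta-1}$, uniformly in $p$. Let a bar denote the average over $p$ with weight $\varphi(p/P)/P$, where $\varphi$ is a fixed smooth probability density of compact support. Average the equation $\partial_x\theta_p-\partial_p\theta_x=x^q$ and integrate from $x=0$ to get
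\begin{equation}\label{average}
\overline{\theta_p}=\frac{x^{\beta-1}}{\beta-1}+O(x^\beta/P).
\end{equation}
Now expand a square, using (\ref{squares}):
\[
0\le\Big\|\partial_x\ell-i\partial_p\ell-\frac\beta x\ell\Big\|^2
=\tr g+x^q-\frac{2\beta}x\theta_p-\beta x^{\beta-1}\partial_x\big(x^{-\beta}\|\ell\|^2\big).
\]
The function $\nu(x)=x^{-\beta}\overline{\|\ell\|^2}$ is bounded independently of $P$. Averaging the last inequality and inserting (\ref{average}) gives
\[
\beta\nu'(x)\le\Big(c-\frac{\beta+1}{\beta-1}\Big)\frac1x+\frac CP .
\]
Integrate from $x=1$ to $x=P$. The left side and the last term contribute bounded amounts, while the remaining term is a multiple of $\ln P$. Its coefficient cannot be negative, which proves (\ref{sharp}).

The lower bound depends only on the order of the zero of the friction. Suppose $\gamma(x)/|x|^q$ has a positive limit as $x\to0$. The maps $\epsilon^{-\beta/2}\ell(\epsilon z)$ satisfy (\ref{criterion}) for the friction $\epsilon^{-q}\gamma(\epsilon x)$ with the same $c$, and closedness of the cone again gives (\ref{sharp}). A bath coupled to $x^2$, as in \cite{lampo}, has $q=2$. With noise of the form (\ref{einstein}), its position diffusion must be at least $25/9$ times the value allowed by (\ref{pointwise}). Quadratic Lindblad operators such as those of \cite{lampo} do not contradict this, because their noise depends on $p$ and is not of that form.

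We close by returning to the two routes compared in \cite{mag}. One quantizes the reduced classical equation, and the other quantizes system and bath and then eliminates the bath. Whenever the second route ends in a Lindblad generator, (II) shows that its drift and noise satisfy (\ref{criterion}). By (I), the direct route reaches every limiting drift and noise that such a bath can produce. Neither route can reach an equation that violates the criterion.

Drift and noise do not fix the quantum theory exactly, however. The maps $\ell=\omega^{-1}(\cos\omega x,\sin\omega x)$ describe white-noise random potentials, and they give the same classical process and the same $\hat b,\hat D$ for every $\omega$. Yet (\ref{weyl}) shows that they damp $e^{i\xi\hat p}$ at the different rates $(1-\cos\hbar\omega\xi)/\hbar\omega^2$. The expectation in \cite{mag} that equal classical dynamics imply equal quantum dynamics can therefore hold only approximately, as in (\ref{egorov}).

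All of these results concern Markovian generators and the coefficients (\ref{lax}). They place no restriction on baths with memory. For unbounded $h$ or $\ell$ we have established identities for the generator, and we have not examined whether it defines a conservative semigroup. The bounded generators in (I) are free of this question.

\begin{thebibliography}{99}
\bibitem{kostin} M. D. Kostin, J. Chem. Phys. \textbf{57}, 3589 (1972); K. Yasue, Ann. Phys. \textbf{114}, 479 (1978).
\bibitem{mag} J. A. Magpantay, \emph{Direct quantization of open dissipative systems}, arXiv preprint (January 2001).
\bibitem{gksl} G. Lindblad, Commun. Math. Phys. \textbf{48}, 119 (1976); V. Gorini, A. Kossakowski and E. C. G. Sudarshan, J. Math. Phys. \textbf{17}, 821 (1976).
\bibitem{linear} G. Lindblad, Rep. Math. Phys. \textbf{10}, 393 (1976); H. Dekker and M. C. Valsakumar, Phys. Lett. A \textbf{104}, 67 (1984); A. Sandulescu and H. Scutaru, Ann. Phys. \textbf{173}, 277 (1987).
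\bibitem{chia} A. Chia, W.-K. Mok, L.-C. Kwek and C. Noh, \emph{Quantization of nonlinear non-Hamiltonian systems}, arXiv:2503.06939.
\bibitem{li} T. Li, \emph{A nonrecursive Lindblad quantization of dissipative polynomial dynamics}, arXiv:2609.15632.
\bibitem{lampo} A. Lampo, S. H. Lim, J. Wehr, P. Massignan and M. Lewenstein, \emph{A Lindblad model of quantum Brownian motion}, arXiv:1604.06033.
\bibitem{schubring} D. Schubring and S. Ganeshan, \emph{Lindbladian quantization of mechanical systems with nonholonomic constraints}, arXiv:2607.26146.
\bibitem{strunz} W. T. Strunz and I. C. Percival, J. Phys. A \textbf{31}, 1801 (1998).
\bibitem{hrr} F. Hern\'andez, D. Ranard and C. J. Riedel, \emph{Classical correspondence beyond the Ehrenfest time for open quantum systems with general Lindbladians}, arXiv:2307.05326.
\bibitem{gz} J. Galkowski, Z. Huang and M. Zworski, \emph{Classical-quantum correspondence in Lindblad evolution}, arXiv:2403.09345.
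\bibitem{lax} M. Lax, Phys. Rev. \textbf{145}, 110 (1966).
\bibitem{dambra} G. D'Ambra and A. Loi, Differential Geom. Appl. \textbf{16}, 167 (2002).
\bibitem{folland} G. B. Folland, \emph{Harmonic Analysis in Phase Space} (Princeton University Press, 1989), Chapters 1 and 2.
\bibitem{nash} J. Nash, Ann. of Math. \textbf{60}, 383 (1954).
\bibitem{ggk} M. Gerencs\'er, I. Gy\"ongy and N. Krylov, Stoch. Partial Differ. Equ. Anal. Comput. \textbf{3}, 52 (2015). The deterministic estimate goes back to O. A. Oleinik.
\bibitem{calabi} E. Calabi, Ann. of Math. \textbf{58}, 1 (1953).
\end{thebibliography}
\end{document}
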